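\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\caps}{\mathcal{C}ap}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cGH}{c^{\mathrm{GH}}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\wo}{\setminus}
\newcommand{\into}{\hookrightarrow}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
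\newtheorem{claim}{Claim}
\newtheorem*{Pb}{Problem}
\theoremstyle{definition}
\newtheorem*{Defi}{Definition}
\newtheorem*{Rmk}{Remark}

\title[Size and minimality of generating sets]{Size and minimality of generating sets for symplectic capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Cieliebak, H.~Hofer, J.~Latschev, and F.~Schlenk (CHLS) asked for a minimal generating set for the capacities on a symplectic category. D.~Joksimovi\'c and F.~Ziltener showed that more than continuum many generators are needed if the category contains certain disconnected manifolds of dimension at least 4.

We prove in ZFC that the exact number is $\beth_2=2^{2^{\aleph_0}}$, for all symplectic manifolds and for the open subsets of $\R^{2n}$, for every $n\geq1$. For $n\geq2$ the same holds for smooth convex bodies with one round hole. Without the hole, countably many generators suffice.

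We also settle the problem of CHLS for several categories. On four-dimensional ellipsoids the ECH capacities form a minimal generating set. No minimal generating set exists for symplectic surfaces, nor, in any dimension, for symplectic manifolds with compact components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem and special cases of the results}

We begin with the three statements that are easiest to formulate. More general results follow in Section \ref{sec:main}.

Let $n\in\N:=\{1,2,\ldots\}$. Manifolds are second countable and may be disconnected or have boundary. We write $\Symp^{2n}$ for the category of symplectic $2n$-manifolds and symplectic embeddings. The notation $M\into M'$ means that such an embedding exists. For $M=(M,\om)$ and $a>0$ we abbreviate $aM:=(M,a\om)$. If $M\sub\R^{2n}$, we identify $aM$ with the dilate of $M$ by the factor $\sqrt a$.

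By a \emph{symplectic category} we mean a subcategory $\CC$ of $\Symp^{2n}$ that is invariant under rescaling and has at most $\beth_1:=2^{\aleph_0}$ isomorphism classes. The last condition is automatic for isomorphism-closed subcategories \cite[Appendix A]{JZ}. It also holds for the category $\Op^{2n}$ of \cite{CHLS}, which consists of the open subsets of $\R^{2n}$ and the restrictions of global symplectomorphisms.

A \emph{capacity} on $\CC$ is a function $c$ from the isomorphism classes of $\CC$ to $[0,\infty]$ such that $c(aM)=a\,c(M)$, and $c(M)\leq c(M')$ whenever there is a morphism $M\to M'$. (In \cite{CHLS,JZ} this is called a generalized capacity.) The set $\caps(\CC)$ of all capacities satisfies
\begin{equation}\label{eq:upper}
|\caps(\CC)|\leq\beth_1^{\beth_1}=2^{\beth_1}=:\beth_2.
\end{equation}
A capacity on $\Symp^{2n}$ is \emph{normalized} iff it equals $\pi$ on the open unit ball $B$ and on the open unit cylinder $Z$.

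\begin{Defi}[generating set]
Let $\G\sub\caps(\CC)$. A \emph{combination} of $\G$ is a function $f(g_1,\ldots,g_\ell)$, where $g_i\in\G$ and $f:[0,\infty]^\ell\to[0,\infty]$ is positively 1-homogeneous and nondecreasing in each variable. We say that $\G$ \emph{generates} $c$ iff some sequence of combinations of $\G$ converges pointwise to $c$. We call $\G$ a \emph{generating set} iff it generates every capacity on $\CC$. It is \emph{minimal} iff no proper subset is a generating set.
\end{Defi}

\begin{Pb}[{\cite[Problem 5]{CHLS}}]
Given $\CC$, exhibit a minimal generating set.
\end{Pb}

The closest earlier work is that of Joksimovi\'c and Ziltener \cite{JZ}. They consider categories of dimension at least 4 that contain a one-parameter family of disjoint unions of two compact shells. They prove that there are $\beth_2$ capacities, and that every countably Borel-generating set has cardinality greater than $\beth_1$. They apply this to generating sets whose combining functions are Borel measurable. They obtain the exact value $\beth_2$ by assuming the generalized continuum hypothesis. Y.~Guggisberg and F.~Ziltener \cite{GZ1,GZ2} later studied the related questions of recognition and representability.

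Our first result gives the optimal bound, with no set-theoretic or measurability assumption. It also covers open sets, connected manifolds, and dimension 2.

\begin{thm}[exact size of a generating set]\label{thm:size}
For every $n\geq1$, every generating set for $\Symp^{2n}$ or for $\Op^{2n}$ has cardinality $\beth_2$. For $n\geq2$ the same holds for their full subcategories of connected objects.
\end{thm}

A bound on the size does not tell whether a minimal generating set exists. The next result shows that the problem of CHLS can have no solution.

\begin{thm}[no minimal generating set]\label{thm:none}
The following categories have no minimal generating set:
\begin{enumerate}[(i)]
\item the category $\Symp^2$ of all symplectic surfaces,
\item for every $n\geq1$, the full subcategory of $\Symp^{2n}$ of manifolds whose connected components are compact.
\end{enumerate}
\end{thm}

For $n\geq2$ the category in (ii) contains the unions of shells used in \cite{JZ}.

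Our third result solves the problem for ellipsoids in dimension 4. For $0<a\leq b\leq\infty$ with $a<\infty$ let
\[E(a,b):=\big\{z\in\mathbb C^2\,\big|\,\pi|z_1|^2/a+\pi|z_2|^2/b<1\big\}.\]
We denote by $\Ell^4$ the category of these sets. As morphisms one may take all symplectic embeddings, or only restrictions of global symplectomorphisms. The cylinders $E(a,\infty)$ may be included or left out. The result holds for all four variants.

For $E=E(a,b)$ with $b<\infty$ let $0=N_0(E)\leq N_1(E)\leq\cdots$ list the numbers $ia+jb$, for integers $i,j\geq0$, with multiplicities. We set $N_k(E(a,\infty)):=ka$. These are the ECH capacities of M.~Hutchings \cite{Hu}.

\begin{thm}[a minimal generating set for ellipsoids]\label{thm:ell}
The set $\{N_k\,|\,k\in\N\}$ is a minimal generating set for $\Ell^4$.
\end{thm}

The proof rests on D.~McDuff's embedding theorem \cite{McD}. In \cite{JZ} her theorem is used to show that every capacity on bounded ellipsoids is a monotone function of the whole sequence $(N_k)$. Theorem \ref{thm:ell} adds generation in the sense of CHLS, and minimality.

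We do not decide whether minimal generating sets exist for $\Symp^{2n}$ with $n\geq2$, for $\Op^{2n}$, or for ellipsoids of dimension at least 6.

\subsection{Organization}
Section \ref{sec:main} contains the general statements, the deduction of Theorems \ref{thm:size} and \ref{thm:none}, and the ideas of proof. Sections \ref{sec:card}--\ref{sec:shells} treat the size of generating sets, Section \ref{sec:red} their redundancy, and Section \ref{sec:ell} countable generation and ellipsoids.

\section{Main results and applications}\label{sec:main}
\subsection{Cardinality of a generating set}

Let $\G\sub\caps(\CC)$. We call a function on the isomorphism classes of $\CC$ \emph{$\G$-measurable} iff it is measurable for the $\sigma$-algebra generated by the sets $\{g>q\}$, where $g\in\G$ and $q\in\Q$. Every Borel function of countably many elements of $\G$ is $\G$-measurable. This notion therefore includes the countable Borel-generation of \cite{JZ}. It also includes that of CHLS:

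\begin{lemma}[automatic measurability]\label{le:borel}
Every capacity generated by $\G$ is $\G$-measurable.
\end{lemma}
\begin{proof}
Measurability passes to limits of sequences. So it suffices to show that every homogeneous monotone $f:[0,\infty]^\ell\to[0,\infty]$ is Borel. Divide its domain into the $3^\ell$ products of the sets $\{0\}$, $(0,\infty)$, $\{\infty\}$. Let $a>1$. If $y$ lies in the same piece as $x$ and is close to $x$, then $a^{-1}x\leq y\leq ax$. Hence $a^{-1}f(x)\leq f(y)\leq af(x)$. Thus $f$ is continuous on each piece.
\end{proof}

A \emph{convex shell} is a set $X\wo D$, where $X\sub\R^{2n}$ is a compact convex body with smooth boundary and $D$ is an open round ball with $\overline D\sub\Int X$.

\begin{thm}[cardinality of a measurably generating set]\label{thm:card}
Assume that $\CC$ contains one of the following families, together with the inclusions between its members:
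\begin{enumerate}[(a)]
\item the convex shells in $\R^{2n}$, where $n\geq2$,
\item the interiors of these shells,
\item the nonempty open subsets of $\R^2$.
\end{enumerate}
Then the normalized capacities on $\Symp^{2n}$ have $\beth_2$ different restrictions to $\CC$. If $\G\sub\caps(\CC)$ and all these restrictions are $\G$-measurable, then $|\G|=\beth_2$.
\end{thm}

Theorem \ref{thm:size} follows from this and Lemma \ref{le:borel}.

\begin{Rmk}[comparison with \cite{JZ}]
The hypotheses of Theorem \ref{thm:card} and of the first main result of \cite{JZ} do not imply each other. That result needs only a one-parameter family, allows forms of higher degree, and allows generators that are not capacities. Under its hypotheses alone we do not obtain the bound $\beth_2$. Lemma \ref{le:borel} does extend its bound $|\G|>\beth_1$ to all generating sets in the sense of CHLS.
\end{Rmk}

The hole in a convex shell is necessary:

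\begin{prop}[domains without a hole]\label{prop:star}
Let $\CC$ be a full symplectic category whose objects are compact smooth domains in $\R^{2n}$, star-shaped around 0, with boundary transverse to the radial vector field. Then $\CC$ has a countable generating set.
\end{prop}

\subsection{Redundancy of every generating set}

We equip $\CP^n$ with the Fubini--Study form for which a line has area 1.

\begin{thm}[redundancy]\label{thm:red}
Let $\CC$ be a full, isomorphism-closed symplectic category in dimension $2n$ with the following properties:
\begin{enumerate}[(a)]
\item\label{red:a} $\CP^n$ is an object. A manifold is an object iff all its connected components are.
\item\label{red:b} If a connected exact object embeds into $a\CP^n$ for some real $a>0$, then it embeds into $q\CP^n$ for some rational $q>0$.
\end{enumerate}
Then every generating set $\G$ has an element $g$ such that $\G\wo\{g\}$ is a generating set.
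\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Both categories satisfy (\ref{red:a}). We check (\ref{red:b}).

(i) An exact surface embedded in a sphere misses a point. It therefore embeds into an open disc of finite area, and hence into every sufficiently large sphere.

(ii) Let $K\sub(\CP^n,a\om)$ be a compact exact submanifold of codimension 0. Extend a primitive of $\om|K$ to a one-form $\lambda$ on $\CP^n$. For small $\varepsilon>0$ the forms
\[(a+\varepsilon)\om-s\varepsilon\,d\lambda,\qquad s\in[0,1],\]
are symplectic. By Moser's theorem they are isomorphic to each other. For $s=1$ the form agrees with $a\om$ on $K$. Hence $K\into(a+\varepsilon)\CP^n$, and we may choose $a+\varepsilon$ rational.

Theorem \ref{thm:red} now applies in both cases.
\end{proof}

\subsection{Ideas of proof}

For Theorem \ref{thm:card} we construct shells $V_S$ that increase with $S\sub\N$, and capacities $\gamma_j$ that decide whether $j\in S$. The limit of $\gamma_j$ along an ultrafilter $\U$ then decides whether $S\in\U$. To each $\U$ we attach a topology on the power set $\PP(\N)$, in which $\U$ does not have the Baire property. A given monotone function has the Baire property in all but $\beth_1$ of these $\beth_2$ topologies. This gives the lower bound.

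Several ingredients come from earlier work. The basic open sets of the topology are the conditions of S.~Grigorieff's forcing \cite{Gri}. The symmetry argument for $\U$ goes back to W.~Sierpi\'nski \cite{Sie}. The outer boundaries of our shells use the idea of E.~Kerman and Y.~Liang \cite{KL} of changing the Gutt--Hutchings capacities one at a time by small bumps. The hole turns these tiny changes into a uniform gap, by a helicity argument of the kind used in \cite{ZZ,JZ}.

For Theorem \ref{thm:red} we show that some generator $g$ vanishes on a large class of objects and is infinite on uncountably many incommensurable unions of projective spaces. We then write an arbitrary capacity as the maximum of three capacities. For the first, $g$ can be replaced by $0$. For the other two, it can be replaced by $\infty$.

For minimality in Theorem \ref{thm:ell} we find, for every $k$, an embedding problem that is obstructed by $N_k$ and by no other ECH capacity.

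\section{Proof of Theorem \ref{thm:card} (cardinality of a measurably generating set)}\label{sec:card}

We deduce the theorem from two propositions, which are proved in the next two sections.

\begin{Defi}[independent sequence]
A sequence $(\gamma_j)_{j\in\N}$ in $\caps(\CC)$ is \emph{independent} iff there exist real numbers $\alpha<\beta$ and objects $V_S$, $S\sub\N$, such that there is a morphism $V_S\to V_T$ whenever $S\sub T$, and
\begin{equation}\label{eq:indep}
\gamma_j(V_S)\geq\beta\ \text{ if }j\in S,\qquad\gamma_j(V_S)\leq\alpha\ \text{ if }j\notin S.
\end{equation}
\end{Defi}

For an ultrafilter $\U$ on $\N$ let $\gamma_\U$ be the pointwise limit of $\gamma_j$ along $\U$, taken in the compact space $[0,\infty]$. It is a capacity. It is normalized if all $\gamma_j$ are.

\begin{prop}[measurability of ultralimits]\label{prop:ultra}
Let $(\gamma_j)$ be independent and $\G\sub\caps(\CC)$. The capacities $\gamma_\U$ are pairwise distinct, and at most $\max\{|\G|,\beth_1\}$ of them are $\G$-measurable.
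\end{prop}

We normalize volume by $\Vol B=1$.

\begin{prop}[a family of convex shells]\label{prop:shells}
Let $n\geq2$. There exist $\theta,\kappa\in(0,1)$ and convex shells $U_S\sub\R^{2n}$, $S\sub\N$, with the following properties:
\begin{enumerate}[(i)]
\item\label{sh:mon} If $S\sub T$, then $U_S\sub U_T$.
\item\label{sh:vol} $\Int U_S$ contains the sphere of radius $\sqrt\kappa$ around 0, and $\Vol U_S\leq(\theta\kappa)^n$.
\item\label{sh:gap} If $S\not\sub T$ and $a\Int U_S\into U_T$, then $a\leq\theta$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:card}]
There are $\beth_2$ ultrafilters on $\N$ \cite{Po}. By Proposition \ref{prop:ultra} and \eqref{eq:upper}, it suffices to find normalized capacities $\gamma_j$ on $\Symp^{2n}$ whose restrictions to $\CC$ are independent. We use the capacities
\[c_X(M):=\sup\{a\,|\,aX\into M\},\qquad w:=\pi c_B,\qquad\overline w(M):=\pi\inf\{a\,|\,M\into aZ\}.\]
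Here and below $\sup\emptyset:=0$ and $\inf\emptyset:=\infty$. By Gromov's nonsqueezing theorem, $w$ and $\overline w$ are normalized.

\textbf{Cases (a) and (b).} Let $V_S:=U_S$ in case (a) and $V_S:=\Int U_S$ in case (b). We define $\beta:=\pi\kappa$, $\alpha:=\theta\beta$, and
\[\gamma_j:=\max\big\{w,\ \min\{\beta\,c_{\Int U_{\{j\}}},\ \overline w\}\big\}.\]
This capacity is normalized. By \cite[Corollary 5]{SZ}, for $n\geq2$ no neighbourhood of the unit sphere embeds symplectically into $Z$. Property (\ref{sh:vol}) therefore gives $\overline w(V_S)\geq\beta$. Its volume bound gives $w(V_S)\leq\alpha$. By (\ref{sh:mon}) and (\ref{sh:gap}), the number $c_{\Int U_{\{j\}}}(V_S)$ is at least 1 if $j\in S$, and at most $\theta$ otherwise. Hence \eqref{eq:indep} holds.

\textbf{Case (c).} For $j\in\N$ let $Y_j$ be a union of $16^j$ open discs of area $4^{-j}$. We choose all these discs to be disjoint, also for different $j$. We define
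\[V_S:=Y_1\cup\bigcup_{j\in S}Y_{j+1},\qquad\gamma_j:=\max\{w,c_{Y_{j+1}}\}.\]
Since $Z=B$ and $Y_{j+1}$ has area $4^{j+1}$, the capacity $\gamma_j$ is normalized. If $j\in S$, then $\gamma_j(V_S)\geq1$.

Suppose that $j\notin S$ and $aY_{j+1}\into V_S$ with $a>\frac14$. Each disc of $aY_{j+1}$ has area greater than $4^{-j-2}$, so it is mapped into $Y_1\cup\cdots\cup Y_j$. This set has area less than $4^{j+1}/3$. Hence $a<\frac13$. Since $w(V_S)=\frac14$, condition \eqref{eq:indep} holds with $\alpha=\frac13$ and $\beta=1$. This proves Theorem \ref{thm:card}.
\end{proof}

\section{Proof of Proposition \ref{prop:ultra} (measurability of ultralimits)}\label{sec:ultra}

Let $\U$ be an ultrafilter on $\N$. A \emph{$\U$-box} is a set
\[[b,t]:=\{S\,|\,b\sub S\sub t\},\qquad\text{where }b\sub t\sub\N,\quad b\notin\U,\quad t\in\U.\]
The set $\PP(\N)$ is a $\U$-box, and the intersection of two $\U$-boxes is empty or a $\U$-box. So the $\U$-boxes form a basis of a topology $\tau_\U$ on $\PP(\N)$. A decreasing sequence of boxes $[b_i,t_i]$ has the common point $\bigcup_ib_i$. Hence no box is meagre.

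Recall that a set has the \emph{Baire property} iff it differs from an open set by a meagre set. Such sets form a $\sigma$-algebra.

\begin{lemma}[the ultrafilter]\label{le:U}
The subset $\U$ of $\PP(\N)$ does not have the Baire property for $\tau_\U$.
\end{lemma}
\begin{proof}
Otherwise there is a box $[b,t]$ in which $\U$ or its complement is meagre. Consider the involution $\iota(S):=b\cup(t\wo S)$ of $[b,t]$. It reverses inclusions, and $\iota(S)\in\U$ iff $S\notin\U$. It thus maps each box $[b',t']\sub[b,t]$ onto the box $[\iota(t'),\iota(b')]$. So $\iota$ is a homeomorphism of $[b,t]$ that exchanges $\U$ and its complement. It follows that $[b,t]$ is meagre, a contradiction.
\end{proof}

We call $E\sub\PP(\N)$ \emph{upward closed} iff $S\in E$ and $S\sub T\sub\N$ imply $T\in E$.

\begin{lemma}[upward closed sets]\label{le:E}
An upward closed set $E$ has the Baire property for $\tau_\U$ for all but at most $\beth_1$ ultrafilters $\U$.
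\end{lemma}
\begin{proof}
Call $\U$ \emph{exceptional} iff $E\cap[b,t]=\U\cap[b,t]$ for some $\U$-box $[b,t]$. In that case
\[\U=\big\{S\sub\N\,\big|\,b\cup(S\cap t)\in E\big\}.\]
Thus $\U$ is determined by $(b,t)$, and at most $\beth_1$ ultrafilters are exceptional.

Assume that $\U$ is not exceptional, and let $[b,t]$ be a $\U$-box. It contains some $S$ that belongs to exactly one of $E$ and $\U$. If $S\in E\wo\U$, then $[S,t]$ is a box contained in $E$. If $S\in\U\wo E$, then $[b,S]$ is a box disjoint from $E$. So every box contains a box that misses the boundary of $E$. This boundary is therefore nowhere dense, and $E$ has the Baire property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ultra}]
Condition \eqref{eq:indep} implies that
\begin{equation}\label{eq:U}
\{S\sub\N\,|\,\gamma_\U(V_S)>\alpha\}=\U.
\end{equation}
Hence the $\gamma_\U$ are distinct.

For $g\in\G$ and $q\in\Q$ the set $\{S\,|\,g(V_S)>q\}$ is upward closed. By Lemma \ref{le:E}, for all but at most $\max\{|\G|,\beth_1\}$ ultrafilters $\U$, all these sets have the Baire property for $\tau_\U$. Fix such a $\U$. For every $\G$-measurable function $c$, the set $\{S\,|\,c(V_S)>\alpha\}$ then has the Baire property. By \eqref{eq:U} and Lemma \ref{le:U}, the capacity $\gamma_\U$ is not $\G$-measurable.
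\end{proof}

\section{Proof of Proposition \ref{prop:shells} (a family of convex shells)}\label{sec:shells}

Let $\mu(z):=(|z_1|^2,\ldots,|z_n|^2)$ for $z\in\mathbb C^n=\R^{2n}$. J.~Gutt and M.~Hutchings define capacities $\cGH_k$, $k\in\N$, of compact star-shaped domains. They are finite, and monotone under all symplectic embeddings. Let $\Omega\sub[0,\infty)^n$ be compact and convex, with nonempty interior, and closed under decreasing coordinates. Then
\begin{equation}\label{eq:GH}
\cGH_k\big(\mu^{-1}(\Omega)\big)=\pi\min\Big\{\max_{x\in\Omega}\langle v,x\rangle\,\Big|\,v\in\mathbb Z_{\geq0}^n,\ \sum_iv_i=k\Big\}.
\end{equation}
See \cite[Theorem 1.1, Remark 1.3, Theorem 1.6]{GH}.

\subsection{Construction}
Choose $\delta\in(0,\frac1{100})$ so small that
\[\kappa:=1-2\delta,\qquad\theta:=\kappa^{-1}\big((1+\delta)^n-20^{-2n}\big)^{1/n}\]
satisfy $\theta<1$. Let $\mathbf1:=(1,\ldots,1)$, and denote by $\bar x$ the orthogonal projection of $x\in\R^n$ to $\mathbf1^\perp$. We put
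\[\sigma:=\sqrt{1-1/n},\qquad r_k:=\frac{n\sigma}{2\delta k}.\]
Choose positive integers $k_j\equiv1\pmod n$ with $r_{k_1}\leq\frac1{5n}$ and $k_{j+1}\geq4k_j$. The open sets
\[\big\{u\in\mathbf1^\perp\,\big|\,r_{k_j}/2<|u|<2r_{k_j}\big\},\qquad j\in\N,\]
are disjoint. Choose a smooth function $\eta_j\geq0$ on $\mathbf1^\perp$ that is supported in the $j$-th set and positive where $|u|=r_{k_j}$. We scale it so that its derivatives of orders $0,\ldots,j+1$ have norm at most $2^{-j}\delta$. For $S\sub\N$ the function
\[f_S(u):=-\delta|u|^2+\sum_{j\in S}\eta_j(u)\]
is then smooth and concave. We define
\[H_S(x):=\sum_ix_i-f_S(\bar x),\quad\Omega_S:=\big\{x\in[0,\infty)^n\,\big|\,H_S(x)\leq1\big\},\quad X_S:=\mu^{-1}(\Omega_S).\]
Since $-\delta|u|^2\leq f_S(u)\leq\delta$, we have
\begin{equation}\label{eq:balls}
\{|z|^2\leq1-\delta\}\sub X_S\sub\{|z|^2\leq1+\delta\}.
\end{equation}
The function $H_S$ is convex. On the simplex $\{x\geq0,\ \sum_ix_i\leq2\}$ its partial derivatives are at least $1-5\delta>0$. Hence $\Omega_S$ is convex and closed under decreasing coordinates, and $X_S$ is a convex body with smooth boundary.

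Let $D$ be the open ball of radius $\frac1{20}$ around $(\frac9{10},0,\ldots,0)\in\mathbb C^n$. We define
\[U_S:=X_S\wo D,\qquad X_S':=\mu^{-1}\big(\Omega_S\cap[0,\tfrac23]^n\big).\]
On $\overline D$ we have $|z|^2<\kappa$ and $|z_1|^2>\frac23$. Thus $U_S$ is a convex shell, and
\begin{equation}\label{eq:inside}
tX_S'\sub\Int U_S\qquad\text{for all }t\in(0,1).
\end{equation}
Property (\ref{sh:mon}) holds since $\eta_j\geq0$. Property (\ref{sh:vol}) follows from \eqref{eq:balls} and $\Vol D=20^{-2n}$.

\subsection{The embedding obstruction}
It remains to prove (\ref{sh:gap}).

\begin{lemma}[effect of a bump]\label{le:bump}
If $j\in S\wo T$ and $k:=k_j$, then $\cGH_k(X_S')>\cGH_k(X_T)$.
\end{lemma}
\begin{proof}
Write $k=nm+1$, $r:=r_k$, and $L:=\frac kn(1-\delta r^2)+\sigma r$. Every $v\in\mathbb Z^n$ with $\sum_iv_i=k$ satisfies
\[\langle v,x\rangle=\frac kn\sum_ix_i+\langle\bar v,\bar x\rangle,\qquad|\bar v|^2=|v-m\mathbf1|^2-\frac1n\geq\sigma^2.\]

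First take $v=(m+1,m,\ldots,m)$, so that $|\bar v|=\sigma$. For $x\in\Omega_T$ we have $\langle v,x\rangle\leq\psi(\bar x)$, where
\[\psi(u):=\frac kn\big(1+f_T(u)\big)+\langle\bar v,u\rangle.\]
Since $j\notin T$, we have $f_T(u)=-\delta|u|^2$ near $u_0:=r\bar v/\sigma$. Hence $u_0$ is a critical point of the concave function $\psi$, and $\psi\leq\psi(u_0)=L$. By \eqref{eq:GH} we obtain $\cGH_k(X_T)\leq\pi L$.

Now let $v$ be any vector as in \eqref{eq:GH}. We put
\[u:=r\bar v/|\bar v|,\qquad x:=\tfrac1n\big(1+f_S(u)\big)\mathbf1+u.\]
Then $H_S(x)=1$. Since $|f_S(u)|\leq\delta$ and $r\leq\frac1{5n}$, the point $x$ lies in $[0,\frac23]^n$. Using $\eta_j(u)>0$, we obtain
\[\langle v,x\rangle=\frac kn\big(1+f_S(u)\big)+r|\bar v|>L.\]
There are finitely many $v$, so \eqref{eq:GH} gives $\cGH_k(X_S')>\pi L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shells}(\ref{sh:gap})]
Assume that $S\not\sub T$. Let $\varphi:\Int U_S\to U_T$ be an embedding with $\varphi^*\om=a\om$. By \eqref{eq:inside} we have $a\,\cGH_k(X_S')\leq\cGH_k(X_T)$ for every $k$. Lemma \ref{le:bump} therefore implies that $a<1$.

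Choose a slightly larger open ball $D'$, concentric with $D$, such that $\overline{D'}\sub\Int X_S$ and $a^n\Vol D'<\Vol D$. The hypersurface $\varphi(\partial D')$ bounds a compact domain $R\sub\R^{2n}$. The complement of $X_T$ is connected, unbounded, and disjoint from $\partial R$. Hence $R\sub X_T$.

Let $\lambda$ be a primitive of $\om$ on $\R^{2n}$. Since $n\geq2$, the closed one-form $\varphi^*\lambda-a\lambda$ is exact on the sphere $\partial D'$. Stokes' theorem gives
\[\pm\int_R\om^n=\int_{\partial D'}\varphi^*(\lambda\wedge\om^{n-1})=a^n\int_{D'}\om^n>0,\]
where the sign is $+$ iff $\varphi:\partial D'\to\partial R$ preserves the boundary orientations. So the sign is $+$, and $\Vol R=a^n\Vol D'$. Since $\varphi$ preserves the orientation of $\R^{2n}$, it maps the outer side of $\partial D'$ to the outer side of $\partial R$. The image of the connected set $W:=\Int X_S\wo\overline{D'}$ is thus disjoint from $R$.

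The ball $D$ is connected, misses $\partial R$, and has larger volume than $R$. Hence it misses $R$. It follows that $R$ and $\varphi(W)$ are disjoint subsets of $U_T$. Therefore
\[a^n\kappa^n\leq a^n\Vol X_S=\Vol R+\Vol\varphi(W)\leq\Vol U_T\leq(\theta\kappa)^n.\]
This shows that $a\leq\theta$ and completes the proof of Proposition \ref{prop:shells}.
\end{proof}

\section{Proof of Theorem \ref{thm:red} (redundancy)}\label{sec:red}

For a symplectic manifold $M$ let $P(M)$ be the set of positive numbers $\langle[\om],h\rangle$, where $h$ is an integral second homology class of a connected component of $M$. This set is countable, and it is empty iff $M$ is exact. We have $P(aM)=aP(M)$, and $M\into M'$ implies $P(M)\sub P(M')$.

We view the multiplicative group $(0,\infty)$ as a vector space over $\Q$, in which the primes are linearly independent. Spans of countable sets are countable. By transfinite recursion inside a Cantor set of measure zero, we therefore find a Lebesgue null set $T\sub(0,\infty)$ of cardinality $\aleph_1$ that is linearly independent modulo the span of the primes. We extend the union of $T$ and the primes to a basis.

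Let $A$ be the disjoint union of countably infinitely many copies of $q\CP^n$ for each $q\in\Q_{>0}$. Then $A\sqcup A\cong A\cong2A$ and $P(A)=\Q_{>0}$. We define
\[A_t:=A\sqcup tA\qquad(t\in T).\]
Let $\D$ be the class of objects of $\CC$ into which no $aA_t$ embeds, for $a>0$ and $t\in T$. This class contains $\CP^n$ and is invariant under rescaling. An object that embeds into a member of $\D$ belongs to $\D$.

Let $\G$ be a generating set.

\begin{claim}\label{cl:g}
There exist $g\in\G$ and an uncountable $S\sub T$ such that $g$ vanishes on $\D$ and $g(A_s)=\infty$ for all $s\in S$.
\end{claim}
\begin{proof}
The function $\chi$ that equals $0$ on $\D$ and $\infty$ elsewhere is a capacity. It is generated by a countable subset $\G_0\sub\G$. Let $\G_1$ consist of those elements of $\G_0$ that do not vanish identically on $\D$. Choose $M_1,M_2,\ldots\in\D$ such that every $h\in\G_1$ is positive on some manifold that occurs infinitely often in this sequence.

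The set $Q:=\Q_{>0}\cdot(\{1\}\cup T\cup T^{-1})$ is null and closed under inversion. We may thus choose numbers $a_i\geq i$ recursively, such that
\[p/p'\notin Q\qquad\text{for all }p\in P(a_iM_i),\ p'\in P(a_{i'}M_{i'}),\ i\neq i'.\]
Let $M:=\bigsqcup_ia_iM_i$. Then $h(M)=\infty$ for every $h\in\G_1$.

All components of $aA_t$ are nonexact, and all ratios of elements of $P(aA_t)$ lie in $Q$. An embedding of $aA_t$ into $M$ would therefore land in a single summand $a_iM_i$, which is impossible. Hence $M\in\D$.

Let $t\in T$. Since $\chi(A_t)>\chi(M)$ and combining functions are monotone, some $g_t\in\G_0$ satisfies $g_t(A_t)>g_t(M)$. Then $g_t\notin\G_1$, so $g_t$ vanishes on $\D$. Since $g_t(A_t)>0$ and $2A_t\cong A_t$, we have $g_t(A_t)=\infty$. As $\G_0$ is countable, $g_t$ is the same for uncountably many $t$. This proves Claim \ref{cl:g}.
\end{proof}

We fix such $g$ and $S$, and enumerate $S=\{s_\xi\,|\,\xi<\om_1\}$ without repetitions. Here $\om_1$ is the first uncountable ordinal. Let $\pi_\xi:(0,\infty)\to\Q$ be the coordinate that belongs to the basis element $s_\xi$. We define
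\[\rk M:=\sup\big\{\xi<\om_1\,\big|\,\pi_\xi\text{ is not constant on }P(M)\big\}.\]
This is a countable ordinal, since $P(M)$ is countable and each number has finitely many nonzero coordinates. It does not change when $M$ is rescaled.

Every ordinal is uniquely of the form $\zeta+m$, where $\zeta$ is zero or a limit ordinal and $m$ is finite. Its \emph{parity} is that of $m$. For $i\in\{0,1\}$ let $\E_i$ be the class of objects outside $\D$ whose rank has parity $i$.

\begin{claim}\label{cl:ext}
For every object $Y$ and $i\in\{0,1\}$ there is an object $Y'$ such that $Y\into Y'$, $g(Y')=\infty$, and every $M\in\E_i$ that embeds into $Y'$ also embeds into $Y$.
\end{claim}
\begin{proof}
Choose $\xi<\om_1$ of parity $1-i$, so large that $\pi_\zeta$ vanishes on $P(Y)$ for all $\zeta\geq\xi$. We put $s:=s_\xi$ and $Y':=Y\sqcup sA_s$. Then $g(Y')=\infty$ and
\begin{equation}\label{eq:three}
P(Y')=P(Y)\cup s\Q_{>0}\cup s^2\Q_{>0}.
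\end{equation}
On these three sets $\pi_\xi$ takes the values $0$, $1$, $2$, respectively. For $\zeta>\xi$ the coordinate $\pi_\zeta$ vanishes on all of them.

Let $M\in\E_i$ be embedded in $Y'$. Write $M=M_0\sqcup M_1$, where $M_0$ lies in $Y$ and $M_1$ lies in $sA_s$. Since $M\notin\D$, we have $aA_t\into M$ for some $a$ and $t$. In particular, $P(M)$ is not contained in a single coset of $\Q_{>0}$.

Suppose that $M_1$ is not exact. Then $P(M)$ meets one of the last two sets in \eqref{eq:three} without being contained in it. Hence $\pi_\xi$ is not constant on $P(M)$, and $\rk M=\xi$. This contradicts $M\in\E_i$.

So $M_1$ is exact. Applying hypothesis (\ref{red:b}) to each component of $a^{-1}M_1$, we obtain $M_1\into aA$. The components of $aA$ are closed manifolds. The embedding $aA\into M$ thus maps each of them onto a component of $M$. These components are nonexact, so they belong to $M_0$. Since $A\sqcup A\cong A$, it follows that $M_0\sqcup aA\cong M_0$. Therefore
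\[M=M_0\sqcup M_1\into M_0\sqcup aA\cong M_0\into Y.\]
This proves Claim \ref{cl:ext}.
\end{proof}

Let now $c\in\caps(\CC)$. For $\E\in\{\D,\E_0,\E_1\}$ we define
\[c_\E(Y):=\sup\{c(M)\,|\,M\in\E,\ M\into Y\}.\]
This is a capacity, since $\E$ is invariant under rescaling. The three classes cover all objects, so
\begin{equation}\label{eq:max}
c=\max\{c_\D,c_{\E_0},c_{\E_1}\}.
\end{equation}

\begin{claim}\label{cl:elim}
The set $\G\wo\{g\}$ generates each $c_\E$.
\end{claim}
\begin{proof}
Write $c_\E=\lim_kF_k$ with $F_k=f_k(g,\mathbf h_k)$, where $\mathbf h_k$ is a finite tuple in $\G\wo\{g\}$ and $f_k$ is homogeneous and monotone. Then
\[F_k^-:=f_k(0,\mathbf h_k),\qquad F_k^+:=f_k(\infty,\mathbf h_k)\]
are combinations of $\G\wo\{g\}$. They satisfy $F_k^-\leq F_k\leq F_k^+$. Let $Y$ be an object.

\textbf{Case $\E=\D$.} If $M\in\D$ and $M\into Y$, then $g(M)=0$, and so
\[F_k^-(Y)\geq F_k^-(M)=F_k(M)\longrightarrow c_\D(M)=c(M).\]
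Hence $\liminf_kF_k^-(Y)\geq c_\D(Y)$. Since $F_k^-\leq F_k$, it follows that $F_k^-(Y)\to c_\D(Y)$.

\textbf{Case $\E=\E_i$.} Choose $Y'$ as in Claim \ref{cl:ext}. Then $c_\E(Y')=c_\E(Y)$ and
\[F_k(Y)\leq F_k^+(Y)\leq F_k^+(Y')=F_k(Y').\]
Both outer terms converge to $c_\E(Y)$. Hence so does $F_k^+(Y)$. This proves Claim \ref{cl:elim}.
\end{proof}

The maximum of three combinations is a combination. By \eqref{eq:max} and Claim \ref{cl:elim}, the set $\G\wo\{g\}$ generates $c$. This proves Theorem \ref{thm:red}.\qed

\section{Proofs of Proposition \ref{prop:star} and Theorem \ref{thm:ell} (countable generating sets)}\label{sec:ell}

For objects $X,Y$ of a symplectic category $\CC$ we put
\[\rho(X,Y):=\sup\{a>0\,|\,\text{there is a $\CC$-morphism }aX\to Y\}.\]
Every capacity $c$ satisfies $\rho(X,Y)\,c(X)\leq c(Y)$, where $0\cdot\infty:=0$.

\begin{lemma}[criterion for generation]\label{le:gen}
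Assume that $\rho$ is finite. Let $(X_i)_{i\in\N}$ be objects and $(g_k)_{k\in\N}$ capacities with values in $(0,\infty)$, such that for all $X,Y$
\begin{align}
\sup_i\rho(X,X_i)\,\rho(X_i,X)&=1,\label{eq:dense}\\
\inf_k g_k(Y)/g_k(X)&=\rho(X,Y).\label{eq:sharp}
\end{align}
Then $\{g_k\,|\,k\in\N\}$ is a generating set.
\end{lemma}
\begin{proof}
Let $c$ be a capacity. For $\ell\in\N$ choose $m_\ell$ such that
\[\min_{k\leq m_\ell}g_k(X_j)/g_k(X_i)\leq\rho(X_i,X_j)+\ell^{-2}\qquad\text{for all }i,j\leq\ell.\]
The function
\[F_\ell:=\max_{i\leq\ell}\Big(\min\{c(X_i),\ell\}\cdot\min_{k\leq m_\ell}\frac{g_k}{g_k(X_i)}\Big)\]
is a combination of the $g_k$. For $j\leq\ell$ it satisfies
\[\min\{c(X_j),\ell\}\leq F_\ell(X_j)\leq c(X_j)+1/\ell.\]
Hence $F_\ell(X_j)\to c(X_j)$ for every $j$.

Let $X$ be any object, and choose $j$ with $\tau:=\rho(X,X_j)\rho(X_j,X)>0$. Comparing the values of the capacities $F_\ell$ and $c$ at $X$ with those at $X_j$, we obtain
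\[\tau\,c(X)\leq\liminf_\ell F_\ell(X)\leq\limsup_\ell F_\ell(X)\leq\tau^{-1}c(X).\]
By \eqref{eq:dense} we may let $\tau$ tend to 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}]
Here $0<\rho<\infty$ and $\rho(X,Y)\rho(Y,Y')\leq\rho(X,Y')$. Comparing volumes, we get $\rho(X,X)=1$. The radial functions of the objects form a subset of the separable space $C(S^{2n-1})$. Choose objects $X_i$ whose radial functions are dense in this subset. Then \eqref{eq:dense} holds. The capacities $g_k:=\rho(X_k,\cdot)$ satisfy
\[\rho(X,Y)\leq\frac{g_k(Y)}{g_k(X)}\leq\frac{\rho(X,Y)}{\rho(X,X_k)\rho(X_k,X)}.\]
So \eqref{eq:sharp} holds too, and Lemma \ref{le:gen} applies.
\end{proof}

For Theorem \ref{thm:ell} we use the following facts about bounded ellipsoids $X,Y\sub\R^4$.
\begin{itemize}
\item $X$ embeds symplectically into $\overline Y$ iff $N_k(X)\leq N_k(Y)$ for all $k$. See \cite[Theorem 1.1, Proposition 1.2]{Hu} and \cite[Theorem 1.1]{McD}.
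\item For $t<1$, the restriction to $tX$ of a symplectic embedding $X\to\R^4$ extends to a symplectomorphism of $\R^4$. This is the extension after restriction principle, see \cite{Sch}.
\item Counting lattice points in a triangle gives $N_k(E(a,b))^2/k\to2ab$.
\end{itemize}

\begin{lemma}[a single sharp obstruction]\label{le:private}
For every $k\in\N$ there are bounded ellipsoids $X,Y$ with $N_k(X)>N_k(Y)$ and $N_j(X)\leq N_j(Y)$ for all $j\neq k$.
\end{lemma}
\begin{proof}
We define
\[(X,X'):=\begin{cases}\big(E(1,1),\,E(1,3)\big),&k=1,\\[2pt]\big(E(1,k),\,E(\tfrac k{k-1},k)\big),&k\geq2.\end{cases}\]
Then $N_j(X)\leq N_j(X')$ for all $j$, and $N_k(X)=k=N_k(X')$. We claim that equality holds for no other $j\geq1$. Suppose that $N_j(X)=N_j(X')=t$ with $j\geq1$. Then $t\in\N$ and
\begin{equation}\label{eq:count}
\#\{i\geq0\,|\,N_i(X)<t\}\ \leq\ j\ <\ \#\{i\geq0\,|\,N_i(X')\leq t\}.
\end{equation}

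\textbf{Case $k\geq2$.} The integer $t$ is a multiple of $\frac k{k-1}$, so $t=kr$ with $r\in\N$. The left and right hand sides of \eqref{eq:count} equal
\[\sum_{m=1}^rkm=\frac{kr(r+1)}2,\qquad\sum_{m=0}^r\big((k-1)m+1\big)=\frac{(k-1)r(r+1)}2+r+1.\]
Hence $r(r+1)/2<r+1$, which forces $r=1$. Now \eqref{eq:count} reads $k\leq j<k+1$.

\textbf{Case $k=1$.} The left hand side of \eqref{eq:count} counts the pairs $(p,q)\in\mathbb Z_{\geq0}^2$ with $p+q\leq t-1$. The right hand side counts those with $p+3q\leq t$. Only the pair $(t,0)$ is counted on the right but not on the left. If $t\geq2$, the pair $(0,t-1)$ is counted on the left but not on the right, which contradicts \eqref{eq:count}. Hence $t=1$, and so $j=1$. This proves the claim.

Since $\Vol X<\Vol X'$, the ratios $N_j(X)/N_j(X')$ converge to a number less than 1. Together with the claim, this shows that
\[a:=\sup_{j\in\N\wo\{k\}}N_j(X)/N_j(X')<1.\]
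The ellipsoids $X$ and $Y:=aX'$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
We check \eqref{eq:sharp} for $g_k=N_k$. For bounded $X,Y$ it follows from the first two facts above, for either choice of morphisms. If $X$ is a cylinder and $Y$ is bounded, both sides vanish. If $Y=E(a',\infty)$ and $X=E(a,b)$, then $\rho(X,Y)=a'/a$ by nonsqueezing. This equals the infimum, since $N_k(X)\leq ka$ with equality for $k=1$.

In particular, $\rho$ is finite and the $N_k$ are capacities on $\Ell^4$. Condition \eqref{eq:dense} holds for an enumeration of the ellipsoids $E(1,b)$ with $b$ rational, together with $E(1,\infty)$ if cylinders are included. By Lemma \ref{le:gen} the $N_k$ form a generating set.

Let $k\in\N$, and choose $X,Y$ as in Lemma \ref{le:private}. Every capacity $c$ generated by $\{N_j\,|\,j\neq k\}$ satisfies $c(X)\leq c(Y)$, whereas $N_k$ does not. So no $N_k$ can be omitted. This proves Theorem \ref{thm:ell}.
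\end{proof}

\end{document}
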